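\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\subl}[1]{\subsection{}\label{#1}}

\title[A Casimir criterion for evaluation modules]{A Casimir criterion for evaluation modules\\ of current algebras}
\author{Claude}
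\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a finite-dimensional simple complex Lie algebra. We prove that every extension of an arbitrary irreducible representation of $\g$ to the current algebra $\g[t]$ is an evaluation representation. This answers a question of Chari and Greenstein for such $\g$. More generally, for a commutative algebra $A$ of countable dimension, we determine the simple $\g\otimes A$-modules on which the Casimir element of $\g$ satisfies a polynomial equation. They are the tensor products of evaluation modules with at most one infinite-dimensional factor. No weight decomposition, grading or growth condition is assumed. The proof rests on an identity in the enveloping algebra whose existence is shown by counting.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\lie a$ be a complex Lie algebra with $[\lie a,\lie a]=\lie a$, and let $\rho:\lie a\to\End V$ be a representation. An extension of $\rho$ to the current algebra $\lie a[t]=\lie a\otimes\bc[t]$ is determined by the map $\eta:\lie a\to\End V$ through which $\lie a\otimes t$ acts. Chari and Greenstein \cite{CG} used the free Lie algebra on $\lie a$ to characterize the set $\cH_\rho(V)$ of maps which arise in this way. This set contains the line $\bc\rho$, whose points are the evaluation representations. In \cite[Remark~2.3]{CG} they asked whether $\cH_\rho(V)=\bc\rho$ whenever $\rho$ is irreducible. They noted that this holds for highest weight modules over a simple Lie algebra, and left the general case open.

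In this paper we prove that the answer is yes for every irreducible representation of a finite-dimensional simple Lie algebra $\g$. We also compute $\cH_\rho(V)$ when $\lie a$ is semisimple. Simple $\g$-modules have been classified only for $\lie{sl}_2$ \cite{B}, and in general they have no weight vectors. The only property of them that we use, besides Schur's lemma itself, is that the Casimir element $C$ of $\g$ acts by a scalar.

This leads to a more general theorem. Replace $\bc[t]$ by a commutative algebra $A$, and consider the simple $\g\otimes A$-modules on which $C$ satisfies some polynomial equation. The element $C$ is not central in $U(\g\otimes A)$, and such a module is not assumed to be finitely generated over $U(\g)$. We show that this one relation forces the module to be a tensor product of evaluation modules, all but at most one of them finite-dimensional. The converse follows from a theorem of Kostant. We also obtain a sharp bound on the number and the size of the factors in terms of the degree of the equation.

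The theorem applies to every simple $\g\otimes A$-module of finite length over $\g$. It therefore contains the classification of the finite-dimensional simple modules, which goes back to Chari and Pressley \cite{C,CP1} and is given for finitely generated $A$ in \cite{CFK}. The closest earlier result is that of Britten, Lau and Lemire \cite{BLL}, who described the simple weight modules with bounded multiplicities in terms of evaluation modules. These modules are also covered here (see \ref{finlen}). Weight modules with finite multiplicities are studied in \cite{L}. Two-sided ideals in the enveloping algebras of loop algebras are studied in \cite{BS,PS}, and the latter paper also considers the universal evaluation homomorphisms. None of these results is used in our proofs.

The results are stated in Section~1. In Section~2 we work modulo the ideal generated by a polynomial in $C$. A commutator computation shows that any product of currents can be rewritten with a bounded number of non-constant factors. It follows that multilinear expressions of length $r$ span a space of dimension at most exponential in $r$, and comparison with $r!$ produces an identity. This way of obtaining identities is due to Regev \cite{R}. In Section~3 we deduce from the identity that $\g\otimes A$ acts through a finite-dimensional quotient, by a density argument familiar from the theory of generalized polynomial identities \cite{Ma}. We then determine that quotient.

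Some restriction on $\lie a$ is needed in the question of Chari and Greenstein. We point out in \ref{affine} that the answer is negative for untwisted affine algebras. We do not decide it for Kac--Moody algebras of indefinite type.

\section{The main results}

\subl{notation}
Throughout, $\g$ is a finite-dimensional simple complex Lie algebra of dimension $d$, and $G$ is its adjoint group. Fix a Cartan subalgebra and a set of positive roots, and let $\theta$ be the highest root. Let $(e,h,f)$ be an $\lie{sl}_2$-triple with $e\in\g_\theta$ and $f\in\g_{-\theta}$. Normalize the invariant form by $(e,f)=1$. Choose an orthonormal basis $x_1,\dots,x_d$ of $\g$ and set
$$
C=\sum_{i=1}^d x_i^2\in U(\g).
$$

The letter $A$ denotes a commutative associative unital $\bc$-algebra. We write $x(a)$ for $x\otimes a\in\g\otimes A$, so that $[x(a),y(b)]=[x,y](ab)$. We identify $\g$ with $\g\otimes1$, and thus regard $C$ as an element of $U(\g\otimes A)$. We say that $C$ is \emph{algebraic} on a module $V$ if $p(C)V=0$ for some non-zero polynomial $p$.

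A \emph{point} of $A$ is a unital algebra homomorphism $\chi:A\to\bc$. For a $\g$-module $M$, the evaluation module $M(\chi)$ is the space $M$ on which $x(a)$ acts as $\chi(a)x$. If $M$ is simple, set $\ell(M)=\lambda(h)$ when $M$ is finite-dimensional with highest weight $\lambda$, and $\ell(M)=\infty$ otherwise.

We recall Dixmier's form of Schur's lemma: a simple module of countable dimension over $\bc$ has only scalar endomorphisms. In particular, a simple $\g\otimes A$-module $V$ satisfies $\End_{\g\otimes A}V=\bc$ if $A$ has countable dimension, or if $V$ is finitely generated over $U(\g)$.

\subl{main}
Our main result is the following.

\begin{thm}
Let $V$ be a simple $\g\otimes A$-module with $\End_{\g\otimes A}V=\bc$.
\begin{enumerate}
\item[(i)] The element $C$ is algebraic on $V$ if and only if
\begin{equation}\label{tensor}
V\cong M_1(\chi_1)\otimes\cdots\otimes M_k(\chi_k)
\end{equation}
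for some $k\ge0$, distinct points $\chi_1,\dots,\chi_k$ of $A$, and non-trivial simple $\g$-modules $M_1,\dots,M_k$ of which at most one is infinite-dimensional.
\item[(ii)] Suppose that $p(C)V=0$ for a polynomial $p$ of degree $n\ge1$. Then the factors in \eqref{tensor} satisfy
$$
\min\Big(\sum_{j\in S}\ell(M_j),\ \sum_{j\notin S}\ell(M_j)\Big)<n
\qquad\text{for all }S\subset\{1,\dots,k\}.
$$
In particular, $k\le 2n-1$. If $C$ acts by a scalar, then $V$ is an evaluation module.
\end{enumerate}
\end{thm}

The bounds are attained for $\g=\lie{sl}_2$. On the tensor product of the simple modules with highest weights $a,b\ge0$, the element $C$ has $\min(a,b)+1$ eigenvalues. On $(\bc^2)^{\otimes(2n-1)}$ it has $n$ eigenvalues.

\subl{CGthm}
The next theorem answers the question of Chari and Greenstein for semisimple Lie algebras.

\begin{thm}
Let $\lie s=\lie s_1\oplus\cdots\oplus\lie s_r$ be a direct sum of finite-dimensional simple complex Lie algebras, and let $\rho:\lie s\to\End V$ be any irreducible representation. If a representation $\pi$ of $\lie s\otimes A$ on $V$ extends $\rho$, then for each $i$ with $\rho(\lie s_i)\neq0$ there is a point $\chi_i$ of $A$ such that
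$$
\pi(x(a))=\chi_i(a)\rho(x),\qquad x\in\lie s_i,\ a\in A.
$$
For the remaining $i$ one has $\pi(\lie s_i\otimes A)=0$.

Consequently $\cH_\rho(V)=\sum_i\bc\rho_i$, where $\rho_i$ agrees with $\rho$ on $\lie s_i$ and vanishes on the other summands. If $\lie s$ is simple, then $\cH_\rho(V)=\bc\rho$.
\end{thm}

The proofs of Theorems~\ref{main} and~\ref{CGthm} occupy Sections~2 and~3. We first record a consequence and an example.

\subl{finlen}
\begin{cor}
Let $V$ be a $\g\otimes A$-module of finite length over $\g$. Then every $\g\otimes A$-composition factor of $V$ is of the form described in Theorem~\ref{main}(i). If $A$ is finitely generated, then $V$ is annihilated by $\g\otimes J$ for an ideal $J$ of finite codimension in $A$.
\end{cor}

\begin{proof}
The element $C$ acts by a scalar on each $\g$-composition factor of $V$, so it is algebraic on $V$. Since $V$ has countable dimension, Theorem~\ref{main} applies to each $\g\otimes A$-composition factor.

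Let $l$ be the number of these factors, and let $J_0$ be the intersection of the kernels of all points which occur in them. Any product of $l$ elements of $\g\otimes J_0$ annihilates $V$. As $[\g,\g]=\g$, the space $\g\otimes J_0^{\,l}$ is spanned by iterated brackets of $l$ such elements, so it also annihilates $V$. If $A$ is finitely generated, then $J_0^{\,l}$ has finite codimension.
\end{proof}

A weight module over $\g$ which has bounded weight multiplicities, and whose weights lie in one coset of the root lattice, has finite length \cite[Lemma~3.3]{M}. The corollary thus applies to the modules studied in \cite{BLL}.

\subl{affine}
The statement $\cH_\rho(V)=\bc\rho$ fails for the affine algebra $\lie a=\g\otimes\bc[s,s^{-1}]\oplus\bc c$. The modules which show this are of the kind considered in \cite{CP2}. Let $(L,\rho_L)$ be a non-trivial simple highest weight $\lie a$-module. Let $F$ be a non-trivial simple finite-dimensional $\g$-module, on which $\lie a$ acts through $s\mapsto1$, $c\mapsto0$.

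On any given vector of $L\otimes F$, the element $x\otimes s^N$ acts as $1\otimes x$ for all large $N$. Hence every $\lie a$-submodule is stable under $1\otimes\End F$, and so has the form $L'\otimes F$ for a submodule $L'$ of $L$. Thus $V=L\otimes F$ is simple over $\lie a$. Evaluating $t$ at $1$ on $L$ and at $0$ on $F$ shows that $\rho_L\otimes1\in\cH_\rho(V)$. This map is not a multiple of $\rho$.

\section{An identity in the enveloping algebra}

In this section we fix a monic polynomial $p$ of degree $n\ge1$. We write $U=U(\g\otimes A)$ and let $I=I(A)$ be the two-sided ideal of $U$ generated by $p(C)$. The standard filtrations of $U$ and $U(\g)$ are denoted by $U_r$ and $U_r(\g)$, $r\ge0$.

The group $G$ acts on $U$ by automorphisms which fix $C$, so it preserves $I$. A homomorphism $A'\to A$ of unital algebras induces a homomorphism of enveloping algebras which maps $I(A')$ into $I(A)$.

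\subl{quad}
The elements $e(a)$, $a\in A$, commute with each other. Set
$$
q(a)=e(a)^2-e(1)e(a^2)\in U.
$$

\begin{lem}
We have $q(a)^n\in I$ for all $a\in A$.
\end{lem}

\begin{proof}
Since $\theta$ is the highest root, $(\ad e)^2$ vanishes on the Cartan subalgebra and on all root spaces other than $\bc f$. It maps $f$ to $-2e$. Therefore
$$
(\ad e)^2x=-2(e,x)e,\qquad x\in\g.
$$
The tensor $\sum_ix_i\otimes x_i$ is $\g$-invariant, and so
$$
\sum_i[e,x_i]\otimes[e,x_i]=-\sum_ix_i\otimes(\ad e)^2x_i=2\,e\otimes e.
$$
Let $D$ be the derivation $\ad e(a)$ of $U$. Then $Dx_i=[e,x_i](a)$ and $D^2x_i=-2(e,x_i)e(a^2)$. Hence
$$
D^2C=\sum_i\big((D^2x_i)x_i+2(Dx_i)^2+x_i(D^2x_i)\big)=4e(a)^2-4e(1)e(a^2)=4q(a).
$$
In particular $D^3C=0$. The Leibniz rule now gives $D^{2n}(C^j)=0$ for $j<n$, and
$$
D^{2n}\big(p(C)\big)=D^{2n}(C^n)=\frac{(2n)!}{2^n}\,\big(4q(a)\big)^n.
$$
The left hand side lies in $I$.
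\end{proof}

\subl{reduce}
The span of the orbit $Ge$ is a non-zero ideal of $\g$, so it equals $\g$. Fix a basis $y_1,\dots,y_d$ of $\g$ contained in $Ge$, and set
$$
m=(2n-1)d.
$$
This number does not depend on $A$.

\begin{lem}
For all $r\ge0$ we have $U_r\subset U_r(\g)\,U_m+I$.
\end{lem}

\begin{proof}
Let $S=\gr U$ be the symmetric algebra of $\g\otimes A$. Let $K$ be the graded ideal $\gr I+\g S$ of $S$; it is $G$-stable. By Lemma~\ref{quad}, $K$ contains $\big(e(a)^2-e(1)e(a^2)\big)^n$. Since $e(1)\in\g$, it contains $e(a)^{2n}$, and hence also $y_i(a)^{2n}$, for all $a\in A$ and all $i$. Polarizing in $a$ gives
$$
y_i(a_1)\cdots y_i(a_{2n})\in K,\qquad a_1,\dots,a_{2n}\in A.
$$
In a product of more than $m$ elements of the form $y_i(a)$, some index $i$ occurs at least $2n$ times. Thus $S^r\subset K$ for $r>m$, which means that
$$
U_r\subset\g\,U_{r-1}+U_{r-1}+I,\qquad r>m.
$$
The lemma is obvious for $r\le m$, and follows for $r>m$ by induction.
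\end{proof}

\subl{count}
Let $A_r=\bc[s_1,\dots,s_r]$, where $r\ge1$. The algebra $U(\g\otimes A_r)$ is $\bz^r$-graded by the degrees in $s_1,\dots,s_r$. The subalgebra $U(\g)$ lies in degree zero, so the ideal $I(A_r)$ is graded. Let $P_r$ be the image in $U(\g\otimes A_r)/I(A_r)$ of the component of $U_r$ of degree $(1,\dots,1)$.

\begin{lem}
We have $\dim P_r\le\kappa^r$, where $\kappa=m^2d^m(d+1)$.
\end{lem}

\begin{proof}
By Lemma~\ref{reduce}, the space $P_r$ is contained in the span of the images of the elements
$$
u\,x_{i_1}(b_1)\cdots x_{i_j}(b_j).
$$
Here $u$ runs over a basis of $U_r(\g)$, $1\le j\le m$, and $b_1,\dots,b_j$ are monomials, possibly equal to $1$, whose product is $s_1\cdots s_r$. There are at most $(d+1)^r$ choices for $u$. For each $j$ there are $d^j$ choices of indices and $j^r$ choices of monomials. The total is at most $(d+1)^r\,m\,d^m\,m^r\le\kappa^r$.
\end{proof}

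\subl{identity}
Fix $N\ge2$ so large that
\begin{equation}\label{N}
N!>\big(\kappa(d+1)\big)^{(m+1)N}.
\end{equation}
The following proposition is the main result of this section.

\begin{prop}
There are complex numbers $c_\sigma$, indexed by the permutations $\sigma$ of $\{1,\dots,N\}$ and not all zero, with the following property. For every $A$ and all
$$
a_1,\dots,a_N\in A,\qquad z_1,\dots,z_N\in\g,\qquad u_1,\dots,u_{N-1}\in U,
$$
the element
\begin{equation}\label{Phi}
\Phi(z;u)=\sum_{\sigma}c_\sigma\;z_1(a_{\sigma(1)})\,u_1\,z_2(a_{\sigma(2)})\,u_2\cdots u_{N-1}\,z_N(a_{\sigma(N)})
\end{equation}
belongs to $I$.
\end{prop}

\begin{proof}
We first treat the case in which all $u_j$ lie in $U_m$. By a \emph{pattern} we mean a choice of $z_1,\dots,z_N$ from $\{x_1,\dots,x_d\}$, together with $N-1$ words $w_1,\dots,w_{N-1}$ in the letters $x_1,\dots,x_d$, each of length between $0$ and $m$. There are at most $(d+1)^{(m+1)N}$ patterns.

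Fix a pattern, and let $r$ be the sum of $N$ and the lengths of its words. Then $r\le(m+1)N$. Take $A=A_r$ and $a_i=s_i$ for $1\le i\le N$. Attach the remaining variables $s_{N+1},\dots,s_r$, in order, to the letters of $w_1,\dots,w_{N-1}$. Replacing a letter $x$ with attached variable $s$ by $x(s)$ turns each $w_j$ into an element $u_j\in U_m$.

With these choices, each of the $N!$ products in \eqref{Phi} lies in $U_r$ and has degree $(1,\dots,1)$. Its image modulo $I(A_r)$ therefore lies in $P_r$. By Lemma~\ref{count}, the condition $\Phi(z;u)\in I(A_r)$ amounts to at most $\kappa^{(m+1)N}$ homogeneous linear equations in the unknowns $c_\sigma$. By \eqref{N}, all the patterns together give fewer than $N!$ equations. Fix a non-zero solution.

Now let $A$ be arbitrary. The variables $s_1,\dots,s_r$ can be sent to any elements of $A$, and $\Phi$ is linear in each $z_i$ and in each $u_j$. Hence $\Phi(z;u)\in I$ for all $a_i\in A$, all $z_i\in\g$ and all $u_j\in U_m$.

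It remains to remove the restriction on the $u_j$. Set $F_k=U_k(\g)U_m$. Then $[\g,F_k]\subset F_k$, and $F_k=\g F_{k-1}+F_{k-1}$ for $k>0$. By Lemma~\ref{reduce} we have $U=I+\bigcup_kF_k$. It is therefore enough to prove that $\Phi(z;u)\in I$ when $u_j\in F_{k_j}$ for all $j$. We use induction on $k_1+\dots+k_{N-1}$; the case in which this sum is zero has just been proved.

Suppose that $k_j>0$. By linearity and the induction hypothesis we may assume that $u_j=xu_j'$, with $x\in\g$ and $u_j'\in F_{k_j-1}$. Let $u'$ be obtained from $u$ by replacing $u_j$ with $u_j'$. Moving $x$ to the left end of every product in \eqref{Phi} gives
\begin{align*}
\Phi(z;u)=x\,\Phi(z;u')&-\sum_{i\le j}\Phi(z_1,\dots,[x,z_i],\dots,z_N;u')\\
&-\sum_{i<j}\Phi(z;u_1,\dots,[x,u_i],\dots,u_j',\dots,u_{N-1}).
\end{align*}
Each term on the right belongs to $I$ by the induction hypothesis.
\end{proof}

\section{Simple modules}

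\subl{setting}
We prove Theorems~\ref{main} and~\ref{CGthm} together, in the following setting. Let $\pi:U(\g\otimes A)\to\End V$ be a representation on a non-zero vector space, with image $\cA$. Let $\cD$ be a unital subalgebra of $\End V$ which commutes with $\cA$, and set $\cB=\cA\cD$. Throughout \ref{setting}--\ref{bound} we make two assumptions.
\begin{enumerate}
\item[(a)] $\pi(p(C))=0$ for a monic polynomial $p$ of degree $n\ge1$.
\item[(b)] $V$ is a simple $\cB$-module and $\End_\cB V=\bc$.
\end{enumerate}
By (a), $\pi$ vanishes on the ideal $I$ of Section~2. By (b) and the Jacobson density theorem, every linear map from a finite-dimensional subspace of $V$ to $V$ is the restriction of an element of $\cB$.

Since $\g$ is a simple $\g$-module, the kernel of $\pi$ on $\g\otimes A$ has the form $\g\otimes J$ for a subspace $J$ of $A$. Since this kernel is a Lie ideal, $J$ is an ideal of $A$.

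\subl{finite}
\begin{prop}
The algebra $A/J$ is finite-dimensional.
\end{prop}

\begin{proof}
Let $N$ and $c_\sigma$ be as in Proposition~\ref{identity}. Suppose that $a_1,\dots,a_N\in A$ are linearly independent modulo $J$. Then the operators $b_i=\pi(e(a_i))$ are linearly independent. By Proposition~\ref{identity},
\begin{equation}\label{gpi}
\sum_\sigma c_\sigma\;b_{\sigma(1)}\,u_1\,b_{\sigma(2)}\cdots u_{N-1}\,b_{\sigma(N)}=0
\end{equation}
for all $u_j\in\cA$. Elements of $\cD$ can be moved to the right past elements of $\cA$, so \eqref{gpi} holds for all $u_j\in\cB$.

Take any $v_1,\dots,v_N\in V$ and $\phi_1,\dots,\phi_N\in V^*$. For $1\le j<N$, choose $u_j\in\cB$ which agrees with the map $v\mapsto\phi_{j+1}(v)v_j$ on the span of $b_1v_{j+1},\dots,b_Nv_{j+1}$. Apply \eqref{gpi} to $v_N$, and then apply $\phi_1$. This gives
\begin{equation}\label{coeff}
\sum_\sigma c_\sigma\prod_{j=1}^N\phi_j(b_{\sigma(j)}v_j)=0.
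\end{equation}
The functionals $b\mapsto\phi(bv)$ separate the points of the span of $b_1,\dots,b_N$, so they span its dual. Hence \eqref{coeff} says that
$$
\sum_\sigma c_\sigma\,b_{\sigma(1)}\otimes\cdots\otimes b_{\sigma(N)}=0.
$$
These $N!$ tensors are linearly independent, so all $c_\sigma$ vanish. This contradiction shows that $\dim A/J<N$.
\end{proof}

\subl{reduced}
\begin{prop}
The algebra $A/J$ is isomorphic to $\bc^k$ for some $k\ge0$.
\end{prop}

\begin{proof}
We may assume that $J\ne A$. Replacing $A$ by $A/J$, we may then assume that $A$ is finite-dimensional and that $\g\otimes A$ acts faithfully. It suffices to show that $a^2=0$ implies $a=0$.

If $a^2=0$, then $\lie r=\g\otimes aA$ is a finite-dimensional abelian ideal of $\g\otimes A$. For $b\in aA$ we have $q(b)=e(b)^2$. By Lemma~\ref{quad} and the $G$-stability of $I$, it follows that $y_i(b)^{2n}\in I$ for all $i$. Thus $\pi(\lie r)$ is spanned by finitely many commuting nilpotent operators, and the subspace
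$$
V^{\lie r}=\{v\in V:\pi(\lie r)v=0\}
$$
is non-zero. It is stable under $\cD$, and it is stable under $\cA$ because $\lie r$ is an ideal. Hence $V^{\lie r}=V$. By faithfulness $\lie r=0$, and so $a=0$.
\end{proof}

\subl{bound}
By Proposition~\ref{reduced}, there are distinct points $\chi_1,\dots,\chi_k$ of $A$ such that $\pi$ is the pull-back of a faithful representation of $\g^{\oplus k}$ under the surjection
$$
\g\otimes A\longrightarrow\g^{\oplus k},\qquad x(a)\longmapsto\big(\chi_1(a)x,\dots,\chi_k(a)x\big).
$$
Let $\cA_j\subset\cA$ be the image of the enveloping algebra of the $j$-th summand, and let $e_j,h_j\in\cA_j$ be the images of $e$ and $h$. The algebras $\cA_j$ commute with each other and generate $\cA$. Set
$$
\ell_j=\sup\{r\ge0:e_j^{\,r}\ne0\}.
$$
By faithfulness, $1\le\ell_j\le\infty$.

\begin{prop}
\hfill
\begin{enumerate}
\item[(i)] For every $S\subset\{1,\dots,k\}$ we have $\min\big(\sum_{j\in S}\ell_j,\ \sum_{j\notin S}\ell_j\big)<n$. In particular $k\le2n-1$, and at most one $\ell_j$ is infinite.
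\item[(ii)] If $\ell_j$ is finite, then $\cA_j$ is finite-dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{prime}
u_1\cdots u_k\ne0\qquad\text{whenever }0\ne u_j\in\cA_j\text{ for all }j.
\end{equation}
Set $K_j=\cA_ju_j\cA_j$. The subspace $K_jV$ is non-zero and $\cB$-stable, so it equals $V$. Hence $K_1\cdots K_kV=V$. Since $K_1\cdots K_k\subset\cA\,u_1\cdots u_k\,\cA$, this proves \eqref{prime}.

Choose $a\in A$ with $\chi_j(a)=1$ for $j\in S$ and $\chi_j(a)=0$ for $j\notin S$. Set $E=\sum_{j\in S}e_j$ and $E'=\sum_{j\notin S}e_j$. Then
$$
\pi(q(a))=E^2-(E+E')E=-EE',
$$
and Lemma~\ref{quad} gives $E^n(E')^n=0$. The expansion of $E^n(E')^n$ is a linear combination, with positive coefficients, of all the monomials
$$
e_1^{\,r_1}\cdots e_k^{\,r_k},\qquad \sum_{j\in S}r_j=\sum_{j\notin S}r_j=n.
$$
Such a monomial lies in the joint eigenspace of $\ad h_1,\dots,\ad h_k$ with eigenvalues $2r_1,\dots,2r_k$. These eigenspaces are distinct, so each monomial vanishes. If both sums in (i) were at least $n$, we could choose the exponents with $r_j\le\ell_j$ for all $j$. This would contradict \eqref{prime}.

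The inequality in (i) is now proved. If $k\ge2n$, a subset $S$ with $n$ elements would violate it. If two of the $\ell_j$ were infinite, a subset containing exactly one of the two indices would violate it.

For (ii), the kernel of $U(\g)\to\cA_j$ is a two-sided ideal and hence is $G$-stable. It contains $e^{\ell_j+1}$, and therefore $y_i^{\ell_j+1}$ for all $i$. The Poincar\'e--Birkhoff--Witt theorem gives $\dim\cA_j\le(\ell_j+1)^d$.
\end{proof}

\subl{proofmain}
\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $p(C)V=0$, where $p$ is monic of degree $n$. Then $n\ge1$, and we are in the setting of \ref{setting} with $\cD=\bc$. If $k=0$, then $V$ is the trivial module. Otherwise, by Proposition~\ref{bound}, we may number the points so that $\cA_2,\dots,\cA_k$ are finite-dimensional.

Let $\g'$ be the sum of the last $k-1$ summands of $\g^{\oplus k}$. It acts locally finitely on $V$, so $V$ is a direct sum of finite-dimensional simple $\g'$-modules by Weyl's theorem. The isotypic components are stable under the first summand, so there is only one of them. Thus
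$$
V\cong M_1\otimes F,\qquad F=M_2\otimes\cdots\otimes M_k,\qquad M_1=\Hom_{\g'}(F,V),
$$
where $M_2,\dots,M_k$ are finite-dimensional simple $\g$-modules. The first summand acts on $M_1$, which is simple because $V$ is. Each $M_j$ is non-trivial because $\g^{\oplus k}$ acts faithfully. This proves \eqref{tensor}.

If $M_j$ is finite-dimensional with highest weight $\lambda$, then the largest eigenvalue of $h$ on $M_j$ is $\lambda(h)$, and so $\ell_j=\lambda(h)$. If $M_j$ is infinite-dimensional, then so is $\cA_j$, and $\ell_j=\infty$ by Proposition~\ref{bound}(ii). Thus $\ell_j=\ell(M_j)$ in both cases, and part (ii) of the theorem follows from Proposition~\ref{bound}(i).

For the converse in part (i) we use the following theorem of Kostant \cite[Theorem~5.1]{K}. Suppose that the centre of $U(\g)$ acts on $M$ through the character $\omega_\lambda$ attached to a weight $\lambda$. Let $F$ be a finite-dimensional module with weights $\mu_1,\dots,\mu_r$, listed with multiplicity. Then $\prod_i\big(z-\omega_{\lambda+\mu_i}(z)\big)$ annihilates $M\otimes F$ for every central element $z$.

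The restriction to $\g$ of a module as in part (i) is $M\otimes F$, with $M$ simple and $F$ finite-dimensional. The centre acts on $M$ by a character, by Dixmier's lemma. Hence $C$ is algebraic on $M\otimes F$.
\end{proof}

\subl{proofCG}
\begin{proof}[Proof of Theorem~\ref{CGthm}]
The module $V$ has countable dimension, so $\End_{\lie s}V=\bc$. Fix $i$ and take $\g=\lie s_i$. Its Casimir element is central in $U(\lie s)$, so it acts on $V$ by a scalar.

Let $\cD$ be the unital algebra generated by the $\rho(\lie s_j)$ with $j\ne i$. It commutes with the image $\cA$ of $U(\lie s_i\otimes A)$, and $\cA\cD$ contains $\rho(U(\lie s))$. Hence the assumptions of \ref{setting} hold with $n=1$, and Proposition~\ref{bound} gives $k\le1$. If $k=0$, then $\pi(\lie s_i\otimes A)=0$. If $k=1$, then $\rho(\lie s_i)\ne0$, and there is a point $\chi_i$ such that $\pi(x(a))=\chi_i(a)\rho(x)$ for all $x\in\lie s_i$ and $a\in A$.

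Taking $A=\bc[t]$ and $a=t$ gives $\cH_\rho(V)\subset\sum_i\bc\rho_i$. Conversely, the map $\sum_ic_i\rho_i$ is obtained by evaluating $\lie s_i[t]$ at $t=c_i$ for each $i$.
\end{proof}

\end{document}
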